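\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\Tp}{\mathsf{Tp}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\supp}{\mathsf{supp}\,}
\newcommand{\In}{\mathsf{In}}
\newcommand{\md}{\mathit{md}}
\newcommand{\extN}{\mathbb{N}_\infty}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Xmc}{\mathcal{X}}
\newcommand{\Nmf}{\mathfrak{N}}
\newcommand{\Fmf}{\mathfrak{F}}
\newcommand{\Amf}{\mathfrak{A}}
\newcommand{\Dmf}{\mathfrak{D}}
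\newcommand{\Next}{{\bigcirc}}

\title{Non-Rigid Designators in Modal Description Logics:\\ A Dichotomy for Grammar Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Names and definite descriptions whose referents vary from world to world allow a modal description logic to count. Counting makes some of these logics undecidable and leaves others decidable, and so far the two outcomes have mostly been told apart one logic at a time. We determine the boundary, over constant domains, for all regular grammar logics with converse. Concept satisfiability under a global ontology is undecidable if the frame conditions admit a \emph{clock}, an infinite path on which finitely many colours suffice to tell the next world from the later ones. Otherwise, it is decidable in elementary time. Without ontologies, the same dichotomy holds for clocks that stay within bounded distance of their origin. Both conditions can be checked effectively, and the same boundary applies to the monodic two-variable fragment with counting. For converse-free grammars we also remove the regularity assumption: reasoning with ontologies is decidable exactly when the derivation order of the grammar is a well-quasi-order.
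\end{abstract}

\section{Introduction}

A \emph{definite description} such as `the officer on duty' identifies an object by one of its properties. Its referent changes from night to night, differs between the situations that an agent considers possible, and may be missing altogether. Such terms, and names that behave like them, are \emph{non-rigid designators}. \citet{AKMW} added them to modal description logics (DLs). In their language, the concept
\[
\exists u.\bigl(\{\iota\,\mathsf{OnDuty}\}\sqcap\neg\Box_a\{\iota\,\mathsf{OnDuty}\}\bigr)
\]
says that exactly one officer is on duty, but that agent $a$ does not know who it is. In applications, modalities also interact. If $a$ knows everything that $b$ knows, for instance, then their accessibility relations satisfy $R_a\subseteq R_b$.

Modal DLs normally owe their decidability to \emph{monodicity}: a modal operator follows only one object at a time \citep{WZ,GKWZ}. Non-rigid designators undermine this protection, because they can move objects into and out of a set one by one, and so turn the set into a counter. \citet{AKMW} showed that concept satisfiability nevertheless remains decidable for $\mathbf{K}^n$ and $\mathbf{S5}^n$. With constant domains, it becomes undecidable for $\mathbf{K}^n$ with ontologies, for $\mathbf{K}^n$ with transitive closure, and for linear time. They left transitive frames open. The general question behind these results is which frame conditions are compatible with non-rigid designators.

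We answer this question for the \emph{regular grammar logics with converse} \citep{DdN}, over constant domains. Their frames are defined by inclusions $R_{b_1}\circ\dots\circ R_{b_m}\subseteq R_a$, in which converse relations may occur. The family contains the usual logics of reflexive, symmetric, transitive and Euclidean frames, their multimodal and tense versions, and infinitely many logics with interaction axioms.

Our main result, Theorem~\ref{thm:main}, is that there is a single source of undecidability. Take an infinite path and close it under the frame conditions. We call the result a \emph{clock} if its worlds can be coloured with finitely many colours so that a modal operator, aided by the colours, can address the next world of the path without also addressing a later one. Satisfiability under global ontology is undecidable if there is a clock, and is decidable in elementary time if there is none. For satisfiability without ontology, the same holds with clocks that lie within bounded distance of their first world. One can decide which case applies, and the boundary does not move if the DL is replaced by the two-variable fragment with counting. Table~\ref{tab} lists some consequences, among them the decidability of the $\mathbf{K4}$ and $\mathbf{S4}$ cases.

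For grammars without converse, the result on ontologies needs no regularity assumption, and the criterion turns out to be a classical one from formal language theory. Reasoning is decidable if and only if the derivation order of the grammar is a well-quasi-order (Theorem~\ref{thm:wqo}).

\begin{table}[t]
\centering
\begin{tabular}{lcc}\toprule
frame conditions & concept sat. & under global ont.\\\midrule
none ($\mathbf{K}^n$) & elementary & undecidable\\
$\mathbf{K4}$, $\mathbf{S4}$, $\mathbf{K5}$, $\mathbf{K45}$, $\mathbf{S5}$ & elementary & elementary\\
$R^m\subseteq R$, for a fixed $m\geq 2$ & elementary & elementary\\
a transitive relation and its converse & elementary & undecidable\\
$R_a\subseteq R_b$, with only $R_b$ transitive & undecidable & undecidable\\[3pt]
\multicolumn{3}{l}{hierarchies of transitive relations, of preorders, or of equivalence relations:}\\
\quad linearly ordered & elementary & elementary\\
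\quad non-linear, but linear below each modality & elementary & undecidable\\
\quad all others & undecidable & undecidable\\\bottomrule
\end{tabular}
\caption{Instances of Theorem~\ref{thm:main}. Hierarchies are defined in Corollary~\ref{cor:hier}.}
\label{tab}
\end{table}

The substance of the dichotomy is its positive half. A formula can force the number of objects of some type to grow for ever along a branch, so the usual argument of waiting for a world to repeat is not available. We show how to choose the witnesses for diamonds, from a compact space of cardinality vectors, so that every infinite branch without a repetition is a clock.

The main text explains the arguments, and the appendix contains the complete proofs.

\paragraph{Related Work}
The closest results are those of \citet{AKMW} and \citet{AHKMW}. The latter extend decidability over $\mathbf{K}^n$ and $\mathbf{S5}^n$ to the monodic guarded and two-variable counting fragments. We follow both papers in describing a world by the number of objects of each type. Earlier work on one-variable modal logics with counting is due to \citet{HK12,HK15} and \citet{Ham}. \citet{KSW} show that decidability with equality is not preserved under fusions, and that global consequence with constant domains is undecidable for all non-trivial fusions. Storing counters as cardinalities is an established technique \citep{DFL,HK15,AKMW}, and our reduction adapts the one that \citet{AKMW} give for the next-time operator.

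Grammar logics were introduced by \citet{FP}. Recording automaton states in types is standard for them and for complex role inclusions \citep{DdN,HS}. Our choice of maximal witnesses is inspired by the selection of maximal points in transitive models \citep{Fine}. The facts on well-quasi-orders that we use are due to \citet{EHR} and \citet{BEH}.

\section{Preliminaries}\label{sec:prel}

We use the language of \citet{AKMW}. Let $\Sigma$ be a finite non-empty set of \emph{modalities}. \emph{Terms} and \emph{concepts} are given by
\[
\tau::=c\mid\iota C,\qquad
C::=A\mid\{\tau\}\mid\neg C\mid C\sqcap C\mid\exists r.C\mid\exists u.C\mid\Diamond_aC,
\]
where $c$, $A$ and $r$ are individual, concept and role names, $u$ is the universal role, and $a\in\Sigma$. The symbols $\top$, $\bot$, $\sqcup$, $\Rightarrow$, $\forall$ and $\Box_a$ are the usual abbreviations. The modal depth of $C$ is $\md(C)$; the body $D$ of $\{\iota D\}$ counts as a subconcept. An \emph{ontology} is a finite set of concept inclusions (CIs) $C\sqsubseteq D$.

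A \emph{frame} is a pair $\Fmf=(W,\{R_a\}_{a\in\Sigma})$ with $W\neq\emptyset$ and $R_a\subseteq W\times W$. An \emph{interpretation} based on $\Fmf$ has a non-empty domain $\Delta$, common to all worlds, and a DL interpretation $\Imc_w$ over $\Delta$ for each $w\in W$. The value $c^{\Imc_w}$ of an individual name may depend on $w$ and may be undefined, in which case $\{c\}^{\Imc_w}=\emptyset$. The extension of $\{\iota C\}$ is $C^{\Imc_w}$ if this set is a singleton, and is empty otherwise. The role $u$ denotes $\Delta\times\Delta$, and $(\Diamond_aC)^{\Imc_w}$ is the union of the sets $C^{\Imc_v}$ with $wR_av$. A concept is \emph{satisfied} if it is non-empty at some world. An ontology is \emph{satisfied} if its CIs hold at every world.

\paragraph{Grammar Logics}
Let $\Sigma^\pm=\Sigma\cup\{\bar a\mid a\in\Sigma\}$. A \emph{walk} in a frame may follow edges in either direction. Its \emph{label} is the word over $\Sigma^\pm$ that has $a$ for each $R_a$-edge followed forwards and $\bar a$ for each one followed backwards. If a walk has label $\sigma$, then $\bar\sigma$ denotes the label of its reverse.

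A \emph{grammar} $G$ is a finite set of rules $a\to\sigma$ with $a\in\Sigma$ and $\sigma\in(\Sigma^\pm)^*$. A \emph{$G$-frame} is a frame in which, for each rule $a\to\sigma$, we have $wR_av$ whenever a walk labelled $\sigma$ leads from $w$ to $v$. Thus $a\to\varepsilon$, $a\to\bar a$, $a\to aa$ and $a\to\bar aa$ express reflexivity, symmetry, transitivity and the Euclidean property. For $b\in\Sigma^\pm$, let $L_b$ be the set of words derivable from $b$ by the rules $a\to\sigma$ of $G$ and their mirror images $\bar a\to\bar\sigma$. Then $b\in L_b$, and
\begin{equation}\label{eq:subst}
\rho b\rho'\in L_a\ \text{ and }\ \sigma\in L_b\quad\text{imply}\quad\rho\sigma\rho'\in L_a.
\end{equation}
The grammar is \emph{regular} if every $L_a$ is a regular language. It is \emph{converse-free} if no $\bar a$ occurs in its rules.

The \emph{closure} $\cl(\Fmf)$ of a frame $\Fmf$ has the same worlds, and has an $R_a$-edge from $w$ to $v$ iff some walk in $\Fmf$ from $w$ to $v$ has its label in $L_a$. We call the edges of the closure \emph{arrows}. The \emph{distance} from $w$ to $v$ in $\cl(\Fmf)$ is the least length of a directed path of arrows from $w$ to $v$. A \emph{homomorphism} is a map that preserves every $R_a$. Induction on derivations shows that $\cl(\Fmf)$ is a $G$-frame and that
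\begin{equation}\label{eq:hom}
\text{every homomorphism from $\Fmf$ to a $G$-frame is also a homomorphism from $\cl(\Fmf)$.}
\end{equation}
A \emph{tree} is a frame whose edges, each carrying one modality, form a tree directed away from its root.

\section{Reasoning Problems and Clocks}\label{sec:clocks}

For a fixed grammar $G$, we study two problems.
\begin{description}
\item[Concept Satisfiability:] Is a given concept satisfied in some interpretation based on a $G$-frame?
\item[Concept Satisfiability under Global Ontology:] Are a given concept and a given ontology satisfied together in some interpretation based on a $G$-frame?
\end{description}

\paragraph{Clocks}
A \emph{comb} is a tree $T$ with a distinguished infinite branch
\[
w_0\xrightarrow{a_1}w_1\xrightarrow{a_2}w_2\xrightarrow{a_3}\cdots
\]
from the root, called its \emph{spine}. Deleting the spine edges leaves a tree rooted at each $w_i$. This is the \emph{tooth} at $i$, and its nodes, including $w_i$, are \emph{at position $i$}. We write $T_m$ for the subtree of nodes at positions $\leq m$. A comb whose teeth are single nodes is a \emph{line}.

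A position $i\geq1$ \emph{absorbs} a position $j\neq i$ if $w_{i-1}R_{a_i}w_j$ holds in $\cl(T)$. In that case, a box at $w_{i-1}$ that is meant for $w_i$ also constrains $w_j$.

\begin{definition}
A \emph{clock} for $G$ is a comb $T$ with a colouring of its positions by finitely many colours, such that no position absorbs a later position of its own colour. A comb is \emph{bounded} if the distances from $w_0$ to the $w_m$ in $\cl(T)$ have a common finite bound.
\end{definition}

Removing the teeth of a clock leaves a clock. Teeth matter only for boundedness, since a walk may make detours through them.

\begin{example}\label{ex}
If $G$ has no rules, then every line is a clock and no comb is bounded. If $\Sigma=\{a\}$ and $G$ contains $a\to aa$, then each position $i\geq 1$ absorbs all later ones, so there is no clock. If $G$ consists of $b\to a$ and $b\to bb$, then the line $a^\omega$ is a bounded clock: nothing is absorbed, and $w_0R_bw_m$ for all $m\geq1$.
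\end{example}

\begin{theorem}\label{thm:main}
Let $G$ be a regular grammar.
\begin{enumerate}
\item[\textup{(1)}] Concept satisfiability under global ontology is undecidable if $G$ has a clock, and is decidable in elementary time otherwise.
\item[\textup{(2)}] Concept satisfiability is undecidable if $G$ has a bounded clock, and is decidable in elementary time otherwise.
\end{enumerate}
The lower bounds hold with one individual name and without role names or definite descriptions.
\end{theorem}

We prove the two halves of the theorem in Sections~\ref{sec:count} and~\ref{sec:dec}. The criteria themselves are effective.

\begin{proposition}\label{prop:eff}
Given finite automata for the languages $L_a$ of a regular grammar, one can decide whether the grammar has a clock and whether it has a bounded clock.
\end{proposition}

For the inclusion hierarchies that arise in epistemic modelling, the criteria take a simple form.

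\begin{corollary}\label{cor:hier}
Let $\leq$ be a partial order on $\Sigma$. Consider the frames in which $a\leq b$ implies $R_a\subseteq R_b$ and all relations are transitive \textup{(}alternatively, all are preorders, or all are equivalence relations\textup{)}. Concept satisfiability under global ontology is decidable iff $\leq$ is linear. Concept satisfiability is decidable iff no two incomparable modalities have a common upper bound.
\end{corollary}

\paragraph{Normal Form for Clocks}
The definition of a clock says nothing about absorbing \emph{earlier} positions, and it allows combs that no formula can describe. Both defects can be repaired. Call a clock \emph{strict} if position $0$ has a colour of its own, the colour of each $i\geq1$ determines $a_i$, and no position absorbs another position of its colour, whether earlier or later. A comb is \emph{ultimately periodic} if its sequence of spine labels and teeth is.

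\begin{lemma}\label{lem:nf}
Let $G$ be regular.
\begin{enumerate}
\item[\textup{(1)}] If $G$ has a clock, then it has a strict clock that is a line.
\item[\textup{(2)}] If $G$ has a bounded clock, then it has an ultimately periodic strict clock $T$ with finite teeth and the following properties. The colour of each position $i$ determines the tooth at $i$ and the colour of $i+1$. Moreover, for some $n$, every $w_m$ is within distance $n$ of $w_0$ in $\cl(T_m)$.
\end{enumerate}
\end{lemma}

Periodicity comes from B\"uchi's theorem. Backward absorption is then excluded by a folding argument, which combines two backward arrows into a forward one. The proofs for this section, and the verification of Table~\ref{tab}, are in Appendix~\ref{app:clocks}.

\section{Clocks and Counting}\label{sec:count}

On a strict clock, the next-time operator is definable. Mark each spine world with its own colour, by a concept name $P_\delta$, and with the colour of its successor, by a concept name $N_\delta$. Let $a(\delta)$ be the spine label that colour $\delta$ determines, and put
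\begin{equation}\label{eq:next}
\Next D=\mathop{\sqcap}_{\delta}\bigl(N_\delta\Rightarrow\Box_{a(\delta)}(P_\delta\Rightarrow D)\bigr),
\end{equation}
where $\delta$ ranges over the colours of positions $\geq1$. With this operator, a concept can be copied to the next world exactly, or with the referent of a name added or removed. This suffices to simulate counter machines (Appendix~\ref{app:count}).

\begin{theorem}\label{thm:undec}
If a grammar has a strict clock that is a line, then concept satisfiability under global ontology is undecidable. If it has a clock as in Lemma~\textup{\ref{lem:nf}(2)}, then concept satisfiability is undecidable.
\end{theorem}

Regularity is not needed for this theorem. Together with Lemma~\ref{lem:nf}, it gives the lower bounds in Theorem~\ref{thm:main}.

\section{Reasoning in Clock-Free Modal Description Logics}\label{sec:dec}

\begin{theorem}\label{thm:dec}
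Let $G$ be regular. If $G$ has no clock, then concept satisfiability under global ontology is decidable in elementary time. If $G$ has no bounded clock, then so is concept satisfiability.
\end{theorem}

We outline the proof, which is given in Appendix~\ref{app:dec}. Regularity lets us enrich the usual types so that they form a finite $G$-frame. A world is described by a vector over $\extN=\mathbb{N}\cup\{\infty\}$ that counts the objects of each type. An edge is described by a matrix that counts the objects passing from one type to another. A model then becomes a set of vectors in which every diamond has a witness, and the task is to make this set finite.

First, the vectors form a compact space, and having witnesses is preserved under limits. We may therefore work in a closed set of vectors.

Second, we order the candidate witnesses for a diamond $\Diamond_aD$. The \emph{rank} of a type $t$ is the set of types in the current world that have an $a$-edge to $t$. One vector is below another if their objects can be matched so that no rank decreases. Suppose a witness fulfils $\Diamond_aD$ by sending the relevant object to a type $\theta$. Then any higher vector in which $\theta$ occurs is also a witness, as we show by exchanging two objects. By compactness, we can always choose a maximal witness, and we fix one representative for each class of equivalent maximal ones.

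Third, consider a branch built from these choices. Colour each position with the finite data that governed its choice: the modality, the set of types in the preceding world, and $\theta$. Suppose that $i$ absorbs a later position $j$ of the same colour. By splicing the past of one object to the future of another, we show that no object loses rank between $i$ and $j$. The vector at $i$ was maximal, so the vectors at $i$ and $j$ are equal. Hence an infinite branch on which no vector recurs is a clock.

If there is no clock, then an automaton bounds the length of branches without recurrence, and satisfiability reduces to integer programming. Without an ontology, we expand only those worlds that could lie within the modal depth of the input. An infinite branch of such worlds is bounded, so only bounded clocks need to be excluded.

\section{Beyond Regular Grammars and Description Logics}\label{sec:beyond}

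\paragraph{Arbitrary Converse-Free Grammars}
The \emph{derivation order} of a converse-free grammar is the quasi-order on $\Sigma^+$ in which $b_1\cdots b_m$ is below $\sigma$ iff $\sigma=\sigma_1\cdots\sigma_m$ for non-empty words $\sigma_i\in L_{b_i}$. It is a \emph{well-quasi-order} if every infinite sequence of words has an earlier member below a later one.

\begin{theorem}\label{thm:wqo}
For every converse-free grammar $G$, regular or not, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] concept satisfiability under global ontology is decidable;
\item[\textup{(b)}] it is decidable in elementary time;
\item[\textup{(c)}] $G$ has no clock;
\item[\textup{(d)}] every infinite word over $\Sigma$ has a factor of the form $a\sigma a\in L_a$, with $a\in\Sigma$ and $\sigma\in\Sigma^*$;
\item[\textup{(e)}] the derivation order of $G$ is a well-quasi-order.
\end{enumerate}
\end{theorem}

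The equivalence of (d) and (e) is due to \citet{BEH}, and (e) implies that $G$ is regular. In particular, \emph{every} non-regular converse-free grammar gives an undecidable problem.

\paragraph{Two Variables with Counting}
The \emph{monodic $\mathsf{C}^2$} fragment consists of the first-order modal formulas with two variables, counting quantifiers, equality, non-rigid constants and predicates of arity at most two, in which each $\Diamond_a$ is applied to a formula with at most one free variable \citep{AHKMW}. Here a sentence takes the place of the concept, and a finite set of sentences, required to hold at all worlds, takes the place of the ontology.

\begin{theorem}\label{thm:c2}
Theorem~\textup{\ref{thm:main}(1)} and \textup{(2)} hold for monodic $\mathsf{C}^2$, with `decidable' in place of `decidable in elementary time'.
\end{theorem}

The reason is that the choice of witnesses depends on the underlying logic only through compactness. Both theorems are proved in Appendix~\ref{app:beyond}.

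\section{Discussion and Future Work}

For regular grammar logics over constant domains, non-rigid designators cause undecidability only when the frames allow a next-time operator to be defined along an infinite path within reach of the input. There are no intermediate cases that are decidable but non-elementary.

Several questions remain. Our elementary bound is not tight, and the exact complexity of the decidable cases is not determined here. Expanding domains reduce to constant ones \citep{AKMW}, so the upper bound in Theorem~\ref{thm:main}(1) holds for them too. Our lower bounds use constant domains, however, and we give no classification for expanding ones. Finally, we do not know whether regularity can be dropped for grammars with converse, or for satisfiability without ontology.

\appendix

\section{Proofs for Section~\ref{sec:clocks}}\label{app:clocks}

Throughout this section, $G$ is regular. We use the theorem of \citet{Buchi}: satisfiability of monadic second-order (MSO) sentences over infinite words is decidable, and every satisfiable sentence has an ultimately periodic model.

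\paragraph{Codes of Combs}
Let $\Amf$ be the disjoint union of finite automata for the $L_a$. Let $\Amf_n$ be $\Amf$ together with an automaton for the products of at most $n$ words from $\bigcup_{a\in\Sigma}L_a$. The \emph{loop set} of a tree, with respect to an automaton, consists of the pairs $(p,p')$ of states such that the label of some closed walk at the root takes the automaton from $p$ to $p'$.

There are finitely many loop sets. Each is the loop set of a finite tree, since finitely many walks witness it. The family of all loop sets is computable: finite trees are generated from a single node by gluing two trees at their roots and by adding a new root, and both operations act computably on loop sets.

The \emph{code} of a comb is the infinite word that lists its spine labels and the loop sets of its teeth. A walk between spine nodes consists of moves along the spine and closed walks in teeth. So the existence of such a walk with an accepted label, in $T$ or in $T_m$, is a reachability property of pairs (position, state), and is MSO-definable on the code. This applies to absorption and, using $\Amf_n$, to being within distance $n$. Replacing each loop set by a fixed finite tree turns an ultimately periodic code into an ultimately periodic comb with finite teeth.

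\begin{lemma}\label{lem:pump}
For every ultimately periodic comb $T$, there is $q\geq2$ such that $T$ has period $q$ from position $q$ on, and the following hold for $q$ and for each of its multiples in place of $q$.
\begin{enumerate}
\item[\textup{(a)}] Let $m\geq q$. The partial map that fixes the nodes at positions $<m$, and moves the nodes at positions $\geq m+q$ forward by $q$ positions, preserves and reflects arrows.
\item[\textup{(b)}] Let $i,j>2q$, $i\equiv j\pmod q$ and $|i-j|\geq2q$. Whether $i$ absorbs $j$ depends only on the residue of $i$ modulo $q$ and on whether $i<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{stretch} consists of the spine edges from some $w_m$ to some $w_{m'}$ and the teeth at $m,\dots,m'-1$. Its \emph{behaviour} records the state changes of $\Amf$ caused by walks inside it that start and end in $\{w_m,w_{m'}\}$, for each of the four choices of endpoints. Behaviours form a finite semigroup under concatenation of stretches. Hence, for a suitable multiple $q$ of the period and every $m\geq q$, the stretch of length $q$ starting at $m$ has idempotent behaviour. The same is then true for the multiples of $q$. Doubling this stretch turns $T$ into a copy of itself, and does not affect the state changes possible between nodes at positions $<m$ or $\geq m+q$. This proves (a).

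For (b), applying (a) with $m=q$ shifts both $i$ and $j$ by $q$. Applying it with $m=i$ if $i<j$, or with $m=j+1$ if $j<i$, shifts only the larger one. These moves and their inverses connect any two pairs with the same residue and order.
\end{proof}

Given such a $q$, the \emph{phase colouring} gives each position $\leq2q$ a colour of its own, and colours each position $i>2q$ by its residue modulo $2q$.

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
We prove (2). For (1), remove all teeth and omit the parts of the argument that concern distance.

Take a clock in which all spine nodes are within distance $n$ of $w_0$. Glue to each $w_m$ a copy of the whole subtree rooted at $w_m$, as part of its tooth. The new comb contains the old one and maps homomorphically onto it, fixing the spine. By \eqref{eq:hom}, the two have the same arrows between spine nodes. The old comb also maps into the part $T_m$ of the new one, fixing $w_0,\dots,w_m$. So $w_m$ is now within distance $n$ of $w_0$ in $\cl(T_m)$.

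This property, and being a clock with the given set of colours, are MSO-definable on coloured codes for $\Amf_n$. By B\"uchi's theorem, we may assume that the comb $T$ and its colouring $\gamma$ are ultimately periodic and that the teeth are finite. Choose $q$ by Lemma~\ref{lem:pump} so that $\gamma$ also has period $q$ from position $q$ on. The phase colouring refines $\gamma$, and the phase colour of $i$ determines $a_i$, the tooth at $i$, and the phase colour of $i+1$. It remains to show that no position absorbs an earlier one of the same phase colour.

Suppose that one does, and fix $i>5q$ with the same residue modulo $q$. By Lemma~\ref{lem:pump}(b), $i$ absorbs $i-3q$, and $i+q$ absorbs $i-q$. Let $h$ fix the nodes at positions $<i$ and move all other nodes back by $3q$ positions. As $i$ absorbs $i-3q$, the map $h$ is a homomorphism from $T$ to $\cl(T)$. By \eqref{eq:hom}, it preserves the arrow $w_{i+q-1}R_{a_i}w_{i-q}$, which gives $w_{i-2q-1}R_{a_i}w_{i-q}$. Thus $i-2q$ absorbs the later position $i-q$. These positions have the same $\gamma$-colour, a contradiction.
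\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eff}]
Call a comb \emph{thin} if there is no infinite set of positions in which each member absorbs all later members. Thinness is MSO-definable on codes, and every clock is thin. Conversely, an ultimately periodic thin comb is a clock under the phase colouring. Indeed, if $i$ absorbed a later position of its colour, then by Lemma~\ref{lem:pump}(b) the whole colour class of $i$ would violate thinness. By B\"uchi's theorem, $G$ has a clock iff it has a thin comb, and this is decidable.

Call a comb \emph{spanned} if there is $\ell$ such that, for every $m>\ell$, some directed path of arrows leads from $w_0$ to a spine node at a position $\geq m$ and has no node at a position strictly between $\ell$ and $m$. Only the endpoints of the arrows count here, not the walks that generate them. Let $\Amf^*$ be $\Amf$ with $\varepsilon$-moves from final to initial states, and let codes record loop sets for both automata. A path as above corresponds to a run that uses $\Amf$ at the forbidden positions and $\Amf^*$ elsewhere. So being spanned is MSO-definable.

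An ultimately periodic comb is spanned iff it is bounded. If it is spanned, take $m$ so large that the forbidden interval contains $q$ consecutive positions beyond $q$, and let $w_j$ be the end of a corresponding path. By Lemma~\ref{lem:pump}(a), paths of the same length lead to all of $w_{j+q},w_{j+2q},\dots$, so the comb is bounded. If it is bounded by $n$, then a path of at most $n$ arrows to a sufficiently late $w_j$ misses $q$ consecutive positions between $q$ and $j$. Lemma~\ref{lem:pump}(a) widens this gap arbitrarily while keeping its left end fixed, so the comb is spanned.

By Lemma~\ref{lem:nf}(2) and B\"uchi's theorem, $G$ has a bounded clock iff it has a thin spanned comb, and this is decidable.
\end{proof}

For the examples, we use the following observation. In a comb bounded by $n$, the walks of at most $n$ arrows together traverse the first $n\ell$ spine edges. The spine edges traversed by one walk are consecutive. Hence
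\begin{equation}\label{eq:span}
\text{in a bounded comb, for every $\ell$, the walk of some arrow traverses $\ell$ consecutive spine edges.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:hier}]
Let ${\downarrow}b=\{a\mid a\leq b\}$. In the three cases, $L_b$ consists of the non-empty words over ${\downarrow}b$, all words over ${\downarrow}b$, and all words over ${\downarrow}b$ and its converses, respectively. So the grammar is regular. If $a$ and $b$ are incomparable, then on the line $(ab)^\omega$ no position absorbs a later one. This line is a clock, and it is bounded if $a$ and $b$ have a common upper bound.

For the converse, take $(k+1)^m$ consecutive positions, coloured with $k$ colours, whose labels come from a chain of $m$ modalities. We claim that one of them absorbs a later one of its colour. If the greatest modality of the chain occurs more than $k$ times, then two occurrences share a colour, and the first absorbs the second. Otherwise, it is absent from $(k+1)^{m-1}$ consecutive positions, and the claim follows by induction on $m$. Thus there is no clock if $\leq$ is linear. If every ${\downarrow}b$ is a chain, then by \eqref{eq:span} there is no bounded clock. Now apply Theorem~\ref{thm:main}.
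\end{proof}

\paragraph{The Remaining Rows of Table~\ref{tab}}
Rows 1 and 5 follow from Example~\ref{ex}. The logics in row 2 are regular \citep{DdN}. In each of them, every $i\geq2$ absorbs every $j>i$, by a walk labelled $a^{j-i+1}$ or $\bar aa^{j-i+2}$. In row 3, we have $L_a=a(a^{m-1})^*$, and $i$ absorbs every later position congruent to it modulo $m-1$. So neither row has a clock.

In row 4, let $R_b$ be the converse of $R_a$, so that $L_a=\{a,\bar b\}^+$ and $L_b=\{b,\bar a\}^+$. The line $(ab)^\omega$ is a clock. The walk of an arrow never backtracks, and the spine edges that it traverses all have the same label. By \eqref{eq:span}, a bounded comb has arbitrarily long runs of one label. Within a run, each position absorbs all later ones, so the comb is not a clock.

\section{Proofs for Section~\ref{sec:count}}\label{app:count}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
It is undecidable whether a two-counter machine $M$ halts when started in state $0$ with both counters zero \citep{Minsky}. Fix a clock $T$ as in the theorem, with colouring $\gamma$.

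For a finite tree $Z$, let $C_Z$ be the conjunction of the concepts $\Diamond_bC_{Z'}$, one for each $b$-edge from the root of $Z$ to the root of a subtree $Z'$. It holds at a world iff $Z$ maps homomorphically into the frame with its root at that world. For a colour $\delta$, let $B_\delta=P_\delta\sqcap C_Z$, where $Z$ is the tooth that $\delta$ determines. We use a concept name $Q_l$ for each state $l$ of $M$, concept names $X_1,X_2$ for the counters, and one individual name $c$. With $\Next$ as in \eqref{eq:next}, put
\[
[D\mapsto X]=(D\Rightarrow\Next X)\sqcap(\neg D\Rightarrow\Next\neg X).
\]
The ontology $\Omc_M$ contains $Q_l\sqsubseteq\bot$ for the halting state $l$, and the CIs
\begin{align}
\exists u.F&\sqsubseteq F,\qquad\text{for $F$ among the $P_\delta$, $N_\delta$ and $Q_l$},\label{eq:flag}\\
P_\delta&\sqsubseteq\bigsqcup_{\delta'}\bigl(N_{\delta'}\sqcap\Diamond_{a(\delta')}B_{\delta'}\bigr),\label{eq:tick}
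\end{align}
where $\delta'$ ranges over the colours that directly follow $\delta$ somewhere in $\gamma$. If state $l$ increments counter $k$ and passes to $l'$, we add
\[
Q_l\sqsubseteq\exists u.(\{c\}\sqcap\neg X_k)\sqcap[X_k\sqcup\{c\}\mapsto X_k]\sqcap[X_{3-k}\mapsto X_{3-k}]\sqcap\Next Q_{l'}.
\]
If state $l$ decrements counter $k$ and passes to $l'$ when the counter is positive, and passes to $l''$ otherwise, we add
\begin{align*}
Q_l\sqcap\exists u.X_k&\sqsubseteq\exists u.(\{c\}\sqcap X_k)\sqcap[X_k\sqcap\neg\{c\}\mapsto X_k]\sqcap[X_{3-k}\mapsto X_{3-k}]\sqcap\Next Q_{l'},\\
Q_l\sqcap\neg\exists u.X_k&\sqsubseteq[X_1\mapsto X_1]\sqcap[X_2\mapsto X_2]\sqcap\Next Q_{l''}.
\end{align*}
Finally, let $C_M=B_{\gamma(0)}\sqcap Q_0\sqcap\forall u.(\neg X_1\sqcap\neg X_2)$.

Suppose that $M$ does not halt. Take the frame $\cl(T)$ and the domain $\mathbb{N}$. At $w_i$, let $P_{\gamma(i)}$, $N_{\gamma(i+1)}$ and the $Q_l$ for the state at step $i$ hold of all objects. Let the names in \eqref{eq:flag} be empty in all other cases. Start with $X_1=X_2=\emptyset$. At each step, add or remove one object as the instruction requires, and let $c$ name that object. By strictness, $w_{i+1}$ is the only $a_{i+1}$-successor of $w_i$ at which $P_{\gamma(i+1)}$ holds. So $\Next D$ has the same extension at $w_i$ as $D$ has at $w_{i+1}$. It follows that $\Omc_M$ is satisfied and that $C_M$ holds at $w_0$.

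Conversely, suppose that $C_M$ is satisfied at $v_0$ in an interpretation satisfying $\Omc_M$. By \eqref{eq:flag} and \eqref{eq:tick}, there is a path $v_0,v_1,\dots$ such that, for each $m$ and some $\delta$, the world $v_{m+1}$ is an $a(\delta)$-successor of $v_m$, and all objects are in $N_\delta$ at $v_m$ and in $B_\delta$ at $v_{m+1}$. Any object in $\Next D$ at $v_m$ is therefore in $D$ at $v_{m+1}$. Since the domain is constant, $[D\mapsto X]$ makes the extension of $X$ at $v_{m+1}$ equal to that of $D$ at $v_m$. By induction, the state of $M$ at step $m$ holds at $v_m$, and $|X_1|,|X_2|$ are the counter values. So $M$ does not halt. This proves the first claim.

For the second claim, take $n$ from Lemma~\ref{lem:nf}(2). Let $C'_M$ be the conjunction of $C_M$ with all concepts
\[
\Box_{b_1}\cdots\Box_{b_j}\forall u.(C\Rightarrow D),\qquad 0\leq j\leq n,\quad b_1,\dots,b_j\in\Sigma,\quad C\sqsubseteq D\in\Omc_M.
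\]
If $M$ does not halt, the interpretation above satisfies $C'_M$. Conversely, suppose that $C'_M$ holds at $v_0$, and construct the path step by step as before. Now \eqref{eq:tick} has a single disjunct, so the path follows $\gamma$. Once $v_m$ has been chosen, the concepts $B_\delta$ give a homomorphism from $T_m$ into the frame that sends each $w_i$ to $v_i$. By \eqref{eq:hom}, $v_m$ is within distance $n$ of $v_0$. Hence $\Omc_M$ holds at $v_m$, and the construction continues. Again, $M$ does not halt.
\end{proof}

\section{Proofs for Section~\ref{sec:dec}}\label{app:dec}

We prove Theorem~\ref{thm:dec}. Fix a regular grammar $G$, a concept $C_0$ and an ontology $\Omc$. In the \emph{global case}, we assume that $G$ has no clock. In the \emph{local case}, we assume that $G$ has no bounded clock and that $\Omc=\emptyset$, and we put $n=\md(C_0)$. Let $\sub$ be the set of subconcepts of $C_0$ and $\Omc$.

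\subsection{Types and Quasistates}

For a language $K$, let $\sigma^{-1}K=\{\rho\mid\sigma\rho\in K\}$. The set $\mathcal{K}$ of all languages $\sigma^{-1}L_a$ is finite. For $K\in\mathcal{K}$ and $D\in\sub$, we introduce a symbol $\langle K\rangle D$. It holds of an object $d$ at $w$ if some walk from $w$ with label in $K$ ends in a world where $d$ is in $D$.

A \emph{type} is a set $t$ of concepts from $\sub$ and of these symbols such that:
\begin{itemize}
\item[\textbf{T1}] $\neg D\in t$ iff $D\notin t$, and $D\sqcap E\in t$ iff $D,E\in t$, for such concepts in $\sub$; and $D\in t$ implies $E\in t$, for $D\sqsubseteq E\in\Omc$;
\item[\textbf{T2}] $\Diamond_aD\in t$ iff $\langle L_a\rangle D\in t$, for $\Diamond_aD\in\sub$;
\item[\textbf{T3}] if $D\in t$ and $\varepsilon\in K$, then $\langle K\rangle D\in t$; and if $\langle K\rangle D\in t$ and $K\subseteq K'$, then $\langle K'\rangle D\in t$.
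\end{itemize}
The set $\Tp$ of types has exponential size. We make it into a frame $\Nmf$ by putting $s\to_at$ iff, for all $K$ and $D$,
\[
\langle a^{-1}K\rangle D\in t\text{ implies }\langle K\rangle D\in s,\qquad
\langle\bar a^{-1}K\rangle D\in s\text{ implies }\langle K\rangle D\in t.
\]
Consider an interpretation that is based on a $G$-frame and satisfies $\Omc$. The set $\tp(w,d)$ of concepts and symbols that hold of $d$ at $w$ is a type, and $wR_av$ implies $\tp(w,d)\to_a\tp(v,d)$.

\begin{lemma}\label{lem:N}
$\Nmf$ is a $G$-frame. If $s\to_at$, $D\in t$ and $\Diamond_aD\in\sub$, then $\Diamond_aD\in s$.
\end{lemma}
\begin{proof}
If a walk in $\Nmf$ from $s$ to $t$ has label $\sigma$, then $\langle\sigma^{-1}K\rangle D\in t$ implies $\langle K\rangle D\in s$, by induction on $\sigma$. Suppose also that $a\to\sigma$ is a rule. By \eqref{eq:subst}, $a^{-1}K\subseteq\sigma^{-1}K$ and $\bar a^{-1}K\subseteq\bar\sigma^{-1}K$ for all $K\in\mathcal{K}$. Applying \textbf{T3} and the first observation to the walk and to its reverse gives $s\to_at$. The second statement follows from $\varepsilon\in a^{-1}L_a$, \textbf{T3} and \textbf{T2}.
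\end{proof}

A \emph{vector} is a map $x\colon\Tp\to\extN$. Its support is $\supp x=\{t\mid x(t)>0\}$, and we put $|D|_x=\sum_{t\ni D}x(t)$. For a map $\beta$ into $\Tp$, the vector $\#\beta$ gives the size of each preimage $\beta^{-1}(t)$, with $\infty$ for all infinite sizes. A \emph{quasistate} is a non-zero vector $x$ such that, for all $t\in\supp x$ and all concepts in $\sub$ of the forms shown:
\begin{itemize}
\item[\textbf{Q1}] $\exists u.D\in t$ iff $|D|_x\geq1$;
\item[\textbf{Q2}] if $\exists r.D\in t$, then some $t'\in\supp x$ contains $D$ and is \emph{$r$-compatible} with $t$, meaning that $E\in t'$ implies $\exists r.E\in t$ for all $\exists r.E\in\sub$;
\item[\textbf{Q3}] $|\{c\}|_x\leq1$;
\item[\textbf{Q4}] $\{\iota D\}\in t$ iff $D\in t$ and $|D|_x=1$.
\end{itemize}
These conditions depend only on the values $\min(x(t),2)$.

A \emph{flow} from $x$ to $y$ is a matrix $f\colon\Tp\times\Tp\to\extN$ with row sums $x$ and column sums $y$. It is an \emph{$a$-flow} if $f(s,t)>0$ implies $s\to_at$. Suppose that $\Delta$ is countable and $\beta\colon\Delta\to\Tp$ has $\#\beta=x$. Then we can \emph{realise} $f$ by a map $\beta'\colon\Delta\to\Tp$ with $\#\beta'=y$: split each $\beta^{-1}(s)$ into parts of sizes $f(s,t)$, and send each part to its $t$. If $f(s,t)>0$, any one prescribed object of $\beta^{-1}(s)$ can be sent to $t$.

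A \emph{demand} of $x$ is a pair $(s,\Diamond_aD)$ with $\Diamond_aD\in s\in\supp x$. A vector $y$ \emph{meets it at} the type $\theta$ if $D\in\theta$ and some $a$-flow $f$ from $x$ to $y$ has $f(s,\theta)>0$.

We give $\extN$ the topology in which $\mathbb{N}$ is discrete and $m$ tends to $\infty$. Vectors and matrices then form compact metrisable spaces, and addition is continuous. Along a convergent sequence, every entry truncated at $2$ is eventually constant. In particular, supports are eventually constant, and the quasistates form a closed set.

\begin{lemma}\label{lem:closed}
If $C_0$ is satisfiable under $\Omc$, then there is a closed set $\Xmc$ of quasistates such that $|C_0|_{x_0}\geq1$ for some $x_0\in\Xmc$, and every demand of every member of $\Xmc$ is met by a member of $\Xmc$.
\end{lemma}
\begin{proof}
Take a model, and let $x_w=\#\tp(w,\cdot)$. Each $x_w$ is a quasistate. A demand $(s,\Diamond_aD)$ of $x_w$ is met by $x_v$, where $v$ witnesses $\Diamond_aD$ for an object of type $s$ at $w$; the flow counts the objects by their pairs of types at $w$ and $v$. Let $\Xmc$ be the topological closure of the set of all $x_w$. Suppose that $x_{w_i}$ converges to $x$. A demand of $x$ is a demand of almost all $x_{w_i}$. Choose vectors, types $\theta$ and flows that meet it, and pass to a subsequence on which $\theta$ is constant and the flows converge. The limit is an $a$-flow $f$ from $x$ to a member of $\Xmc$, with $f(s,\theta)>0$.
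\end{proof}

\subsection{Live Traces}

In the local case, we must know which worlds need witnesses. Since walks may make detours into subtrees, we approximate each subtree by the largest one possible. For a non-empty set $S\subseteq\Tp$, let $U(S)$ be the tree of all finite directed paths in the direct power $\Nmf^S$ that start at the tuple $(s)_{s\in S}$. It has two properties.
\begin{itemize}
\item[\textbf{U1}] For each $s\in S$, some homomorphism $U(S)\to\Nmf$ sends the root to $s$.
\item[\textbf{U2}] Every tree with property \textbf{U1} maps homomorphically into $U(S)$, root to root.
\end{itemize}
The first holds by projection. For the second, combine the given homomorphisms into one with values in $\Nmf^S$, and lift it to paths.

A \emph{trace} is a sequence $\pi=S_0a_1S_1\cdots a_mS_m$ of non-empty sets of types and modalities. Let $T(\pi)$ be the tree with finite spine $w_0,\dots,w_m$, spine labels $a_i$ and teeth $U(S_i)$. Absorption in $T(\pi)$ is defined as for combs. In the global case, every trace is \emph{live}. In the local case, $\pi$ is \emph{live} if each $w_i$ is within distance $n$ of $w_0$ in $\cl(T(\pi)_i)$. A colouring of the positions of $\pi$ is \emph{proper} if no position absorbs a later one of its colour.

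\begin{lemma}\label{lem:bound}
One can construct in elementary time a deterministic automaton $\Dmf$ that accepts exactly the live traces. Given $k$, one can also compute a bound on the length of live traces that have a proper colouring with $k$ colours, in time elementary in $k$ and the size of the input.
\end{lemma}
\begin{proof}
The loop set of $U(S)$, for $\Amf$ or $\Amf_n$, is computed from the finite frame $\Nmf^S$ as a least fixed point. Namely, assign to the points $z$ the least reflexive and transitive relations $\Lambda_z$ on states such that $(p,p')\in\Lambda_z$ whenever $z\to_bz'$, the automaton moves from $p$ to $p_1$ on $b$ and from $p_2$ to $p'$ on $\bar b$, and $(p_1,p_2)\in\Lambda_{z'}$.

Given the loop sets, a nondeterministic two-way automaton reading $\pi$ can test whether $w_m$ is within distance $n$ of $w_0$. Another can test whether one marked position absorbs a second one. Converting a two-way automaton to a deterministic one-way automaton costs elementary time \citep{Vardi}, as do projection and complementation. Requiring acceptance of all prefixes gives $\Dmf$. In the same way, we obtain a deterministic automaton for the set $B$ of properly $k$-coloured live traces.

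The set $B$ is closed under taking prefixes. If it were infinite, K\"onig's lemma would give an infinite coloured trace with all its prefixes in $B$. Absorption is witnessed by finite walks, so the corresponding comb would be a clock, and in the local case a bounded one. Thus $B$ is finite, and the number of states of its automaton bounds the length of its members.
\end{proof}

\subsection{Certificates}

A \emph{certificate} is a finite set of pairs $(x,p)$, where $x$ is a quasistate and $p$ is a state of $\Dmf$, with the following properties.
\begin{itemize}
\item It contains a pair $(x_0,p_0)$ such that $|C_0|_{x_0}\geq1$ and $\Dmf$ is in state $p_0$ after reading $\supp x_0$.
\item For each of its pairs $(x,p)$ with $p$ accepting, and each demand $(s,\Diamond_aD)$ of $x$, it contains a pair $(y,p')$ such that $y$ meets the demand and $\Dmf$ moves from $p$ to $p'$ on reading $a$ and $\supp y$.
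\end{itemize}

\begin{lemma}\label{lem:sound}
If there is a certificate, then $C_0$ is satisfiable under $\Omc$.
\end{lemma}
\begin{proof}
We build a tree $T$ in which each node $w$ carries a pair $(x,p)$ from the certificate and a map $\beta_w\colon\Delta\to\Tp$ with $\#\beta_w=x$. The root carries $(x_0,p_0)$, and $\Delta$ is a countable set of the appropriate size. Suppose that $w$ carries an accepting state. For each $d\in\Delta$ and each $\Diamond_aD\in\beta_w(d)$, give $w$ an $a$-child $v$ that carries the pair provided for the demand $(\beta_w(d),\Diamond_aD)$. Realise the flow so that $D\in\beta_v(d)$. Nodes with non-accepting states are leaves. For each $d$, the map $w\mapsto\beta_w(d)$ is a homomorphism from $T$ to $\Nmf$. By Lemma~\ref{lem:N} and \eqref{eq:hom}, it is also one from $\cl(T)$.

In the local case, we claim that every node $w$ within distance $n$ of the root in $\cl(T)$ carries an accepting state. Let $\pi$ be the trace of supports and labels along the branch from the root to $w$. Its proper prefixes are live, because the corresponding nodes have children. Regard this branch as a finite spine of $T$. Its $i$-th tooth has property \textbf{U1} for $S_i$, as witnessed by the objects of $\Delta$. By \textbf{U2}, $T$ maps homomorphically into $T(\pi)$, spine to spine. So the last spine node is within distance $n$ of the root in $\cl(T(\pi))$, and $\pi$ is live.

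Define an interpretation on $\cl(T)$ with domain $\Delta$. At $w$, put $d$ in $A$ iff $A\in\beta_w(d)$. Put $(d,e)$ in $r$ iff $\beta_w(e)$ is $r$-compatible with $\beta_w(d)$. Let $c$ name the object $d$ with $\{c\}\in\beta_w(d)$, if there is one; it is unique by \textbf{Q3}. We show by induction on $D\in\sub$ that
\[
d\in D^{\Imc_w}\quad\text{iff}\quad D\in\beta_w(d).
\]
In the global case, this is asserted for all $w$. In the local case, it is asserted for all $w$ within distance $n-\md(D)$ of the root. The non-modal cases follow from \textbf{T1} and \textbf{Q1}--\textbf{Q4}. If $d\in(\Diamond_aE)^{\Imc_w}$, then by induction $E\in\beta_v(d)$ for some arrow $wR_av$. As $\beta_w(d)\to_a\beta_v(d)$, Lemma~\ref{lem:N} gives $\Diamond_aE\in\beta_w(d)$. Conversely, suppose that $\Diamond_aE\in\beta_w(d)$. Since $w$ carries an accepting state, it has an $a$-child $v$ with $E\in\beta_v(d)$, and the induction hypothesis applies to $v$.

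Thus $C_0$ is satisfied at the root. In the global case, $\Omc$ is satisfied by \textbf{T1}.
\end{proof}

\subsection{Maximal Witnesses}

Suppose now that $C_0$ is satisfiable under $\Omc$, and take $\Xmc$ and $x_0$ from Lemma~\ref{lem:closed}. For $a\in\Sigma$ and $S\subseteq\Tp$, the \emph{rank} of a type $t$ is
\[
\In_{a,S}(t)=\{s\in S\mid s\to_at\}.
\]
Write $y\preceq_{a,S}y'$ if there is a flow $f$ from $y$ to $y'$ such that $f(t,t')>0$ implies $\In_{a,S}(t)\subseteq\In_{a,S}(t')$. This relation is reflexive. It is transitive, as one sees by realising two flows in succession. Each set $\{y'\mid y\preceq_{a,S}y'\}$ is closed, being the continuous image of a compact set of matrices.

\begin{lemma}[Exchange]\label{lem:exch}
Let $S=\supp x$, and suppose that $y$ meets the demand $(s,\Diamond_aD)$ of $x$ at $\theta$. If $y\preceq_{a,S}y'$ and $y'(\theta)>0$, then $y'$ also meets this demand at $\theta$.
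\end{lemma}
\begin{proof}
Write $\In$ for $\In_{a,S}$. Realise the two flows by maps $\alpha,\beta,\beta'$ on a common set, with vectors $x,y,y'$. Then
\[
\alpha(d)\in\In(\beta(d))\subseteq\In(\beta'(d))\quad\text{for all }d,
\]
and some $d_0$ has $\alpha(d_0)=s$ and $\beta(d_0)=\theta$. Choose $d_1$ with $\beta'(d_1)=\theta$, and swap the values of $\beta'$ at $d_0$ and $d_1$. The new value at $d_0$ is $\theta$, and $s\to_a\theta$. The new value at $d_1$ is $\beta'(d_0)$, and
\[
\alpha(d_1)\in\In(\beta'(d_1))=\In(\theta)=\In(\beta(d_0))\subseteq\In(\beta'(d_0)).
\]
So $\alpha$ and the modified map define an $a$-flow from $x$ to $y'$ that is positive at $(s,\theta)$.
\end{proof}

The set $\Xmc_\theta=\{y\in\Xmc\mid y(\theta)>0\}$ is compact. Every $\preceq_{a,S}$-chain in it has an upper bound in it, because the sets of upper bounds of the members of the chain are closed, non-empty and nested. By Zorn's lemma, every member of $\Xmc_\theta$ is below a maximal one, where $y$ is \emph{maximal} if $y\preceq_{a,S}y'\in\Xmc_\theta$ implies $y'\preceq_{a,S}y$.

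Choose one vector from each class of mutually comparable maximal members of $\Xmc_\theta$, and call the chosen vectors \emph{canonical for $(a,S,\theta)$}. Then
\begin{equation}\label{eq:canon}
\text{if $y,y'$ are canonical for $(a,S,\theta)$ and $y\preceq_{a,S}y'$, then $y=y'$.}
\end{equation}
By Lemma~\ref{lem:exch}, every demand $(s,\Diamond_aD)$ of every $x\in\Xmc$ is met, at some $\theta$, by a vector that is canonical for $(a,\supp x,\theta)$. Fix such a type and vector for each $x$ and each of its demands.

\begin{lemma}\label{lem:complete}
If $C_0$ is satisfiable under $\Omc$, then there is a certificate whose number of pairs is at most a bound computable from $C_0$ and $\Omc$ in elementary time.
\end{lemma}
\begin{proof}
Start with $(x_0,p_0)$. For each pair $(x,p)$ obtained with $p$ accepting, and each demand of $x$, add the fixed witness together with the appropriate next state of $\Dmf$. The resulting set has the closure property required of a certificate, and each pair has at most $|\Tp|\cdot|\sub|$ successors. It suffices to bound the length of a shortest path from $(x_0,p_0)$ to any pair.

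Take such a path and remove its last step. What remains is a path $(x_0,p_0),\dots,(x_m,p_m)$ of distinct pairs with $p_m$ accepting. Let $a_i$ and $\theta_i$ be the modality and the type used in step $i$, and let $S_i=\supp x_i$. The trace $\pi=S_0a_1\cdots a_mS_m$ is live. Give position $0$ a colour of its own, and give position $i\geq1$ the colour
\[
(a_i,\ S_{i-1},\ \theta_i,\ p_i).
\]
The number of possible colours is elementary. By Lemma~\ref{lem:bound}, it remains to show that this colouring is proper.

Realise the successive flows by maps $\beta_0,\dots,\beta_m$ on a common set $\Delta$. By \textbf{U1}, for each $d\in\Delta$ there is a homomorphism $h_d\colon T(\pi)\to\Nmf$ with $h_d(w_i)=\beta_i(d)$ for all $i$. Suppose that $i$ absorbs $j>i$ and that both have colour $(a,S,\theta,p)$. We claim that
\begin{equation}\label{eq:rank}
\In_{a,S}(\beta_i(d))\subseteq\In_{a,S}(\beta_j(d))\quad\text{for all }d\in\Delta.
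\end{equation}
Let $s\in\In_{a,S}(\beta_i(d))$. As $S=S_{i-1}$, some object $e$ has $\beta_{i-1}(e)=s$. Let $h$ agree with $h_e$ at positions $<i$ and with $h_d$ at positions $\geq i$. The only edge between these two parts goes from $w_{i-1}$ to $w_i$, and $h$ preserves it because $s\to_a\beta_i(d)$. So $h$ is a homomorphism from $T(\pi)$ to the $G$-frame $\Nmf$. By \eqref{eq:hom}, it preserves the arrow $w_{i-1}R_aw_j$. Hence $s\to_a\beta_j(d)$, which proves \eqref{eq:rank}.

By \eqref{eq:rank}, $x_i\preceq_{a,S}x_j$. Both vectors are canonical for $(a,S,\theta)$, so $x_i=x_j$ by \eqref{eq:canon}. Since $p_i=p_j$ as well, this contradicts the distinctness of the pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it suffices to decide whether there is a certificate within the computed bound. Treat the entries of its vectors, and of the flows that meet their demands, as unknowns. Guess the number of pairs and their states. Guess for each unknown whether it is $0$, $1$, a finite number $\geq2$, or $\infty$. For each demand, guess the pair and the type that meet it.

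All conditions except the row and column equations can now be checked directly. An equation containing $\infty$ holds iff $\infty$ occurs on both sides. The other equations, together with the guessed restrictions, form an integer linear program of elementary size. The whole procedure therefore runs in elementary time.
\end{proof}

\section{Proofs for Section~\ref{sec:beyond}}\label{app:beyond}

\begin{proof}[Proof of Theorem~\ref{thm:wqo}]
We use two results on finite systems of rules $a\to\sigma$ with $\sigma\neq\varepsilon$. First, the derivation relation of such a system is a well-quasi-order iff every sufficiently long word has a factor $a\sigma a$ derivable from $a$ \citep{BEH}. Second, a language is regular if it is upward closed under a well-quasi-order that is compatible with concatenation \citep{EHR}.

The standard elimination of erasing rules turns $G$ into such a system, which derives from each $a$ exactly the words of $L_a\setminus\{\varepsilon\}$. Its derivation relation on $\Sigma^+$ is the derivation order of $G$. So, with K\"onig's lemma, the first result shows that (d) and (e) are equivalent. By the second, (e) implies that $G$ is regular.

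Suppose that (d) fails, and take a line labelled by an infinite word that witnesses this. Give position $0$ a colour of its own, and colour each $i\geq1$ by $a_i$ and the parity of $i$. No position absorbs a later one with the same label. Since $G$ is converse-free, the only earlier position that $i$ can absorb is $i-1$, which has a different colour. So the line is a strict clock. Hence (c) fails, and (a) fails by Theorem~\ref{thm:undec}.

Next, we show that (d) implies (c). Suppose that there is a clock with $k$ colours. Write $i\lhd j$ if $1\leq i<j$, $a_i=a_j$ and $a_i\cdots a_j\in L_{a_i}$. This relation implies absorption, and it is transitive by \eqref{eq:subst}. So every $\lhd$-chain has at most $k$ members. For each $i$, choose a $\lhd$-maximal position $g(i)$ such that $g(i)=i$ or $i\lhd g(i)$. Put $j_1=g(1)$ and $j_{m+1}=g(j_m+1)$. Then
\[
a_{j_m+1}\cdots a_{j_{m+1}}\in L_{a_{j_{m+1}}}\quad\text{for all }m.
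\]
By (d), applied to the infinite word $a_{j_1}a_{j_2}\cdots$, there are $m<l$ with $a_{j_m}=a_{j_l}$ and $a_{j_m}a_{j_{m+1}}\cdots a_{j_l}\in L_{a_{j_m}}$. Replace every letter of this word except the first by the corresponding block above. By \eqref{eq:subst}, we obtain $j_m\lhd j_l$, contrary to the maximality of $j_m$.

Thus (d) implies that $G$ is regular and has no clock, which gives (b) by Theorem~\ref{thm:dec}. Finally, (b) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c2}]
The concepts in Appendix~\ref{app:count} translate into monodic $\mathsf{C}^2$, which gives the lower bounds.

For the upper bounds, we repeat Appendix~\ref{app:dec} with a different notion of quasistate. Let $\sub$ consist of the subformulas of the input with at most one free variable, where we interchange the two variables if necessary so that the free one is always the same. Define types as before, requiring in \textbf{T1} that they contain the sentences of $\Omc$. For $\psi\in\sub$, obtain $\psi^\flat$ by replacing each outermost subformula $\Diamond_a\chi$ with an atom for a fresh predicate, which is nullary if $\chi$ is a sentence and unary otherwise. Call $x$ a \emph{quasistate} if there is a countable structure, with a map $\beta$ from its domain to $\Tp$, such that $\#\beta=x$ and each element $d$ satisfies $\psi^\flat$ iff $\psi\in\beta(d)$.

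Representing $\beta$ by unary predicates, we can express this condition by a first-order theory. It has one sentence for each finite entry of $x$, and the sentences `there are at least $m$', for all $m$, for each infinite entry. By the L\"owenheim--Skolem theorem, the vectors of the worlds of a model are quasistates. By compactness, the quasistates form a closed set. So Lemmas~\ref{lem:closed} and~\ref{lem:complete} hold with the same proofs. In Lemma~\ref{lem:sound}, we equip each world $w$ with a structure for $\beta_w$, transported to $\Delta$ by a bijection. The equivalence proved there now follows by induction on modal depth, with the same argument for diamonds. Hence the input is satisfiable iff it has a certificate.

It is decidable whether a given vector is a quasistate. Indeed, finite entries are expressed by counting quantifiers. An infinite entry is expressed by saying that a fresh binary predicate is an injective, non-surjective function from the corresponding set to itself. Constants are replaced by unary predicates with at most one element. This reduces the question to satisfiability in $\mathsf{C}^2$, which is decidable \citep{GOR}. So we can enumerate certificates, together with their flows, and the satisfiable inputs are recursively enumerable. The unsatisfiable inputs are recursively enumerable too, by the standard translation into two-sorted first-order logic, because $G$-frames are defined by finitely many first-order sentences. Decidability follows.
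\end{proof}

\end{document}
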